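\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsfonts,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand\zz{{\mathbb{Z}}}
\newcommand\qq{{\mathbb{Q}}}
\newcommand\cc{{\mathbb{C}}}
\newcommand\pp{{\mathbb{P}}}
\newcommand\bb{{\mathbb{B}}}
\newcommand\sO{{\mathcal O}}
\newcommand\sG{{\mathcal G}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\gdeg}{gdeg}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{Im}

\title[Negative Gaussian degrees]{Negative Gaussian degrees on varieties with large fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

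\begin{document}

\begin{abstract}
The maximum likelihood degree of a subvariety of a torus is its Gaussian degree, and it lies between zero and the signed intersection-cohomology Euler characteristic. By work of Deng and Wang, both bounds persist in every projective manifold with a large linear representation of its fundamental group. We prove that both fail if the fundamental group is only assumed to be large. For all $g\geq 1$ and $r\geq 0$, we construct a smooth projective surface with large fundamental group containing a curve of genus $g$ with $r$ cusps. For $g\geq 2$ the surface is Kobayashi hyperbolic, which answers a question of Deng and Wang negatively. The examples come from Picard modular surfaces.
\end{abstract}

\maketitle

\section{Maximum likelihood degree}

The maximum likelihood degree of a closed subvariety $Z$ of $(\cc^*)^n$ counts the critical points of a generic likelihood function on the smooth locus of $Z$. Huh \cite{Hu} showed that it equals the signed Euler characteristic when $Z$ is smooth. For singular $Z$, Budur and Wang \cite{BW} identified it with the Gaussian degree of Franecki and Kapranov \cite{FK}, and they deduced a topological upper bound. In this note, we study how far these results extend when the torus is replaced by other ambient spaces.

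The invariant itself makes sense for every variety. Let $\Eu_Z$ denote the local Euler obstruction.

\begin{defn}
The \textbf{Gaussian degree} of an irreducible complex variety $Z$ of dimension $d$ is $\gdeg(Z)=(-1)^d\chi(Z,\Eu_Z)$.
\end{defn}

For a subvariety of a torus, this is the maximum likelihood degree, by \cite[Theorem 1.3]{FK} and \cite[Lemma 2.1]{BW}. In particular it is nonnegative. Together with \cite[Theorem 1.4]{BW}, this gives
\begin{equation}\label{bounds}
0\leq \gdeg(Z)\leq (-1)^d\chi_{IH}(Z),
\end{equation}
where $\chi_{IH}$ is the Euler characteristic of intersection cohomology.

The case $Z=X$ of (\ref{bounds}), for a projective manifold $X$, is the inequality $(-1)^{\dim X}\chi(X)\geq 0$. For this reason, (\ref{bounds}) has been studied as a singular form of the Singer--Hopf conjecture \cite{LMW,AW,Ma,DW}. The hypothesis on $X$ used in \cite{AW,DW} is Koll\'ar's largeness \cite{Ko}. A representation of $\pi_1(X)$ is \emph{large} if it has infinite image on the normalization of every positive-dimensional subvariety. One says that $X$ has \emph{large fundamental group} if the identity map of $\pi_1(X)$ has this property. Aspherical projective manifolds have large fundamental group. The following theorem is due to Deng and Wang, after partial results in \cite{AW}.

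\begin{theorem}[{\cite[Theorem 1.5]{DW}}]\label{DW}
Let $X$ be a projective manifold with a large representation $\pi_1(X)\to \mathrm{GL}(m,k)$, where $k$ is any field. Then $\gdeg(Z)\geq 0$ for every irreducible subvariety $Z$ of $X$.
\end{theorem}

The upper bound in (\ref{bounds}) then follows as in \cite{BW}. The bounds also hold when $X$ is finite over a manifold with nef cotangent bundle \cite{Ma}. Deng and Wang conjecture that a consequence of Theorem \ref{DW}, the nonnegativity of Euler characteristics of perverse sheaves, needs only a large fundamental group \cite[Conjecture 1.2]{DW}. They also ask whether the conclusion of Theorem \ref{DW} holds in every Kobayashi hyperbolic projective manifold \cite[Section 1.2]{DW}.

We show that linearity cannot be removed from Theorem \ref{DW}, even if hyperbolicity is added. An \emph{ordinary cusp} is a curve singularity analytically isomorphic to $y^2=x^3$.

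\begin{theorem}\label{main}
Let $g\geq 1$ and $r\geq 0$. There is a smooth projective surface $X$ with large fundamental group and ample canonical bundle, containing an irreducible curve $Z$ of geometric genus $g$ whose singularities are exactly $r$ ordinary cusps. In particular,
$$\gdeg(Z)=2g-2-r.$$
If $g\geq 2$, then $X$ is Kobayashi hyperbolic.
\end{theorem}

Largeness excludes rational curves, so the theorem realizes every pair $(g,r)$ that could occur. By contrast, a large linear representation forces $r\leq 2g-2$. Hence, when $r>2g-2$, the surface $X$ has no large linear representation over any field.

\begin{cor}\label{cor}
Both inequalities in \eqref{bounds} fail, by arbitrarily large amounts, in projective manifolds with large fundamental group. More precisely:
\begin{enumerate}[(a)]
\item For all $1\leq d<n$, the Gaussian degrees of $d$-dimensional subvarieties of Kobayashi hyperbolic projective $n$-folds with large fundamental group are unbounded below.
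\item For every $r\geq 0$, some projective fourfold with large fundamental group contains a surface $Z$ homeomorphic to $(S^1)^4$ with $\chi_{IH}(Z)=0$ and $\gdeg(Z)=r^2$.
\end{enumerate}
\end{cor}

So in this generality the Gaussian degree has no upper or lower bound in terms of the homeomorphism type of $Z$. The heart of the note is the following result.

\begin{theorem}\label{cusp}
There is a smooth projective surface $S$ containing an irreducible curve $Z_0$ of geometric genus one, with exactly one singular point, an ordinary cusp, such that $\pi_1(Z_0)\cong\zz^2$ injects into $\pi_1(S)$.
\end{theorem}

We obtain $S$ from a compactified Picard modular surface by contracting a modular curve. The contraction produces a smooth point, and it creates a cusp on an elliptic curve of the boundary. We control the fundamental group with the rotating families of Gromov and Dahmani--Guirardel--Osin \cite{DGO}.

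The closest earlier construction that we know is the counterexample to the Shafarevich conjecture in \cite{OA}. It also uses arithmetic ball quotients of deep level and a local-to-global argument in hyperbolic geometry, in order to embed an abelian surface with infinite cyclic image on fundamental groups. The complete intersection argument in Section \ref{counter} follows \cite[Section 2]{OA}. Our organization of short vectors in Section \ref{short} is modeled on the reduction theory of Stuhler and Grayson \cite{Gr}.

Maxim conjectured that $\gdeg(Z)\geq 0$ when $X$ is aspherical \cite[Conjecture 1.2(i)]{Ma}. Theorem \ref{main} disproves the version of this statement for large fundamental groups. We do not obtain aspherical examples, so his conjecture as stated is not decided here. Neither is \cite[Conjecture 1.2]{DW}. Our examples show that the latter cannot be proved, as it is in the linear case, by treating each component of a characteristic cycle separately.

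\section{Gaussian degree}

We recall the facts about Gaussian degrees that we need, and we deduce Corollary \ref{cor} from Theorem \ref{main}. See \cite[Section 2]{Ma} for background.

If $Z$ is a subvariety of a projective manifold $X$, then Kashiwara's index theorem gives
$$\gdeg(Z)=T^*_ZX\cdot T^*_XX,$$
the intersection number of the conormal variety with the zero section. This is the form in which Theorem \ref{DW} is stated in \cite{DW}. The local Euler obstruction is multiplicative, so
\begin{equation}\label{product}
\gdeg(Z\times Z')=\gdeg(Z)\gdeg(Z').
\end{equation}

\begin{lemma}\label{curve}
Let $Z$ be an irreducible projective curve of geometric genus $g$ whose singularities are $r$ ordinary cusps. Then $\gdeg(Z)=2g-2-r$.
\end{lemma}
\begin{proof}
The normalization map is a homeomorphism, so $\chi(Z)=2-2g$. The local Euler obstruction of a curve is its multiplicity, which is $2$ at each cusp. Thus $\chi(Z,\Eu_Z)=2-2g+r$.
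\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Largeness and hyperbolicity are preserved by products. Let $C_0$ be a smooth curve of genus two, and let $Z\subset X$ be as in Theorem \ref{main}.

For (a), take $g=2$ and embed $Z\times C_0^{d-1}$ in $X\times C_0^{n-2}$. By (\ref{product}), its Gaussian degree is $2^{d-1}(2-r)$.

For (b), take $g=1$ and consider $Z\times Z\subset X\times X$. Its Gaussian degree is $r^2$. Its normalization is an abelian surface, and the normalization map is a homeomorphism. Hence $\chi_{IH}(Z\times Z)=0$.
\end{proof}

\section{Picard modular surfaces}\label{picard}

In this section we construct $S$ and $Z_0$. At the end, we reduce Theorem \ref{cusp} to a statement about a congruence group.

Let $\theta=i\sqrt3$, let $K=\qq(\theta)$, and let $\sO$ be the ring of Eisenstein integers. Equip $L=\sO^3$ with the hermitian form
$$\la x,y\ra=x_1\bar y_2+x_2\bar y_1+5x_3\bar y_3$$
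of signature $(2,1)$. Put $v=(1,0,0)$ and $e=(0,0,1)$. The negative lines in $\cc^3$ form the complex ball $\bb$. Representing them by vectors $(\theta\tau,1,z)$, we have
$$\bb=\{(\tau,z)\in\cc^2\mid 2\sqrt3\,\im\tau>5|z|^2\}.$$
Let $F=\{z=0\}\subset\bb$ be the set of negative lines orthogonal to $e$.

Let $H_0\subset U(L)$ be the group of elements that fix $e$ and act on the first two coordinates by a matrix
$$\begin{pmatrix}\alpha&\theta\beta\\ \theta\gamma&\delta\end{pmatrix},\qquad \alpha,\beta,\gamma,\delta\in\zz,\quad \alpha\delta+3\beta\gamma=1,\quad \alpha\equiv\delta\equiv1 \bmod 3.$$
Such an element acts on $\bb$ by
$$(\tau,z)\mapsto\left(\frac{\alpha\tau+\beta}{-3\gamma\tau+\delta},\ \frac{z}{-3\gamma\tau+\delta}\right).$$
So $H_0$ is the modular group $\Gamma_1(3)$. Let $T\in H_0$ be the translation $(\tau,z)\mapsto(\tau+1,z)$. The involution $\sigma$ exchanging $x_1$ and $x_2$ normalizes $H_0$, and it acts by
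$$\sigma(\tau,z)=\left(-\frac1{3\tau},\ \frac z{\theta\tau}\right).$$
Put $H=H_0\cup\sigma H_0$. On $F$ it acts as the Fricke extension of $\Gamma_0(3)$, which has one cusp and genus zero.

Let $\ell>5$ be a prime with $\ell\equiv2\bmod 3$. Both $5$ and $\ell$ are inert in $K$. Let $\Gamma(15\ell)$ be the principal congruence subgroup of $U(L)$, and define
$$G=H\cdot\Gamma(15\ell).$$
Then
\begin{equation}\label{cong}
ge\equiv e\bmod 15\ell L\qquad\text{for all }g\in G.
\end{equation}
We will often use that the six units of $\sO$ are distinct modulo $3$, and also modulo $\ell$. For instance, $G$ contains no nontrivial scalar, so it acts faithfully on $\bb$. Let $U\subset G$ be the stabilizer of the line $Kv$.

\begin{lemma}\label{stab}
\begin{enumerate}[(a)]
\item If $g\in G$ and $gF\cap F\neq\emptyset$, then $g\in H$.
\item Every $g\in U$ satisfies $gv=v$ and $ge=e+\zeta(g)v$ for some $\zeta(g)\in\sO$, and it acts on the coordinate $z$ by $z\mapsto z-\overline{\zeta(g)}/5$. The homomorphism $\zeta$ has kernel $\la T\ra$, and its image is a lattice in $\cc$.
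\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $gF\neq F$, then $e$ and $ge$ span a positive definite plane, so $|\la ge,e\ra|<5$. This contradicts $\la ge,e\ra\equiv5\bmod 15\ell$. Hence $ge$ is a unit multiple of $e$, and $ge=e$ by (\ref{cong}).

After multiplying by an element of $H$, we may assume that $g\in\Gamma(15\ell)$. Then $\det g=1$. A unitary matrix of determinant one for the form $x_1\bar y_2+x_2\bar y_1$ has real diagonal entries and imaginary off-diagonal entries. Since $g\equiv 1\bmod 3$, it follows that $g\in H_0$.

(b) Write $gv=\lambda v$ with $\lambda$ a unit, and choose $h\in H$ with $g\equiv h\bmod3$. Modulo $\theta$, the elements of $\sigma H_0$ send $v$ to $(0,1,0)$. So $h\in H_0$. Thus $\lambda\equiv1\bmod3$, and $\lambda=1$.

Next, $g$ preserves $v^\perp=Kv+Ke$ and acts on $v^\perp/Kv$ by a unit, which is $1$ by (\ref{cong}). Unitarity gives $g(0,1,0)=(*,1,-\overline{\zeta(g)}/5)$, and this is the stated action on $z$. If $\zeta(g)=0$, then $g\in H$ by (a), and the stabilizer of $v$ in $H$ is $\la T\ra$. The image of $\zeta$ is a lattice because $G$ has finite index in $U(L)$.
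\end{proof}

Let $Y$ be the compactification of $G\backslash\bb$ that is toroidal at the cusp $v$ and is the Baily--Borel compactification at all other cusps \cite{AMRT}. It is a normal compact complex surface, bimeromorphic to a projective one. At the cusp $v$, one divides a horoball by $\la T\ra$, adds the line $q=0$ in the coordinates $(q,z)$ with $q=e^{2\pi i\tau}$, and divides by $U/\la T\ra$. By Lemma \ref{stab}(b), this last action is free. So the boundary at $v$ is an elliptic curve $E$ in the smooth locus of $Y$, with $\pi_1(E)=U/\la T\ra$.

Let $\overline F\subset Y$ be the closure of the image of $F$.

\begin{prop}\label{contract}
The curve $\overline F$ is isomorphic to $\pp^1$. There is a holomorphic map $Y\to Y'$ that contracts $\overline F$ to a smooth point $p$ and is an isomorphism elsewhere. The image of $E$ in $Y'$ has an ordinary cusp at $p$ and no other singular point.
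\end{prop}
\begin{proof}
Let $\mathfrak h$ be the upper half plane. Let $V_0$ be the space obtained from $H_0\backslash(\mathfrak h\times\cc)$ by adding a line $\cc$ over each of the two cusps of $\Gamma_1(3)$. At infinity this is the line $q=0$, and the other line is its image under $\sigma$. Put $V=V_0/\la\sigma\ra$. The zero section of $V$ is the compactified curve $H\backslash F$, which is $\pp^1$.

The union of $H\backslash\bb$ and the line $q=0$ is a neighborhood of the zero section in $V$, and it maps naturally to $Y$. By Lemma \ref{stab}(a), this map is injective on the zero section, and a point of $F$ has the same stabilizer in $G$ as in $H$. Together with the description of $Y$ near $E$, this shows that the map is a local isomorphism along the zero section. Hence it identifies a neighborhood of the zero section with a neighborhood of $\overline F$. Under this identification, $E$ is the line $q=0$.

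We now use the cubic theta functions
$$a=\sum_{m,n\in\zz}q^{m^2+mn+n^2},\qquad b=\frac{\eta(\tau)^3}{\eta(3\tau)},\qquad c=\frac{3\eta(3\tau)^3}{\eta(\tau)}.$$
The following facts are classical; see \cite{BB,MR}. The functions $a$, $b^3$, $c^3$ are modular forms for $\Gamma_1(3)$ of weights $1,3,3$, and $a^3=b^3+c^3$. The forms $a$ and $c^3$ freely generate the ring of modular forms, and they identify the modular stack $X_1(3)$ with the weighted projective line $\pp(1,3)$. Moreover,
$$a(-1/3\tau)=-\theta\tau\,a(\tau),\qquad b(-1/3\tau)=-\theta\tau\,c(\tau),\qquad c(-1/3\tau)=-\theta\tau\, b(\tau).$$
It follows that
$$A=a(\tau)z,\qquad D=\big(b(\tau)^3-c(\tau)^3\big)z^3$$
define a proper map $V_0\to\cc^2$ that contracts the zero section to the origin and is an isomorphism elsewhere. The transformation formulas show that $\sigma$ acts by $(A,D)\mapsto(-A,D)$. Therefore $(A^2,D):V\to\cc^2$ contracts the zero section of $V$ and is an isomorphism elsewhere. Gluing this map to the identity gives $Y\to Y'$.

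At $q=0$ we have $a=b=1$ and $c=0$. So near $p$ the image of $E$ is parametrized by $z\mapsto(z^2,z^3)$. Since $E$ meets $\overline F$ in a single point, the image has no other singular point.
\end{proof}

Let $N\subset G$ be the normal subgroup generated by $T$, by all elements of finite order, and by the stabilizers of all isotropic lines in $K^3$ that are not in the $G$-orbit of $Kv$. The next proposition is proved in Section \ref{short}.

\begin{prop}\label{group}
If $\ell$ is sufficiently large, then $U\cap N=\la T\ra$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{cusp}]
Take $\ell$ as in Proposition \ref{group}. By Armstrong's theorem \cite{Ar}, $\pi_1(G\backslash\bb)$ is the quotient of $G$ by the subgroup generated by the elements of finite order. By van Kampen's theorem, adding a Baily--Borel cusp kills its stabilizer, and adding $E$ kills $T$. Thus $\pi_1(Y)=G/N$, and $\pi_1(E)=U/\la T\ra$ injects into it. Since $\overline F$ is simply connected, $\pi_1(Y')=\pi_1(Y)$.

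Let $S\to Y'$ be a resolution of singularities that is an isomorphism over the smooth locus. The image of $E$ lies in that locus, so it gives a curve $Z_0\subset S$. The surface $S$ is smooth, compact, and of algebraic dimension two, hence projective by the Chow--Kodaira theorem. The map $E\to Z_0$ is a homeomorphism, and the composition $\pi_1(Z_0)\to\pi_1(S)\to\pi_1(Y')$ is injective.
\end{proof}

\section{Short vectors}\label{short}

The usual Dehn filling theorems require the killed elements to be long. They do not give Proposition \ref{group} directly, because $T$ and $\sigma$ stay fixed as $\ell$ grows. Instead, we cover the whole thin part of $G$ by widely separated trees of convex sets, and we fill each tree at once.

We give $\bb$ the metric $\cosh d(x,y)=|\la x,y\ra|$, where points are represented by vectors with $\la x,x\ra=-1$. It is a $\mathrm{CAT}(-1)$ space. We refer to \cite[Chapters II.2 and III.H]{BH} for the standard facts about such spaces used below. Each $x\in\bb$ defines a positive definite hermitian norm
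$$\|a\|_x^2=\la a,a\ra+2|\la a,x\ra|^2$$
on $\cc^3$, and hence on its exterior powers. We have $|\la a,b\ra|\leq\|a\|_x\|b\|_x$, on $\cc^3$ and on $\bigwedge^2\cc^3$. In particular, a vector $a\in L$ with $\|a\|_x<1$ is isotropic. On $\bigwedge^3\cc^3$ the norm is $\sqrt5\,|\det|$.

For a nonzero submodule $W\subset L$, let $\|W\|_x$ be the norm of the wedge product of a basis. Along a geodesic with arc length $u$, a suitable basis of $\cc^3$ stays orthogonal and has lengths $e^{u},1,e^{-u}$. So $\|W\|_x$ is a convex function of $x$, and
$$\|W\|_y\leq e^{d(x,y)}\|W\|_x.$$

A \emph{plane} will mean a primitive submodule of $L$ of rank two. Primitive vectors are taken up to units. A nondegenerate plane $\Pi$ has a nonzero integer as Gram determinant, so $\|\Pi\|_x\geq1$.

Consider the submodule
$$M=\{a\in L\mid a_3\equiv0\bmod\ell\}.$$
By (\ref{cong}), we have $(g-1)L\subset M$ for all $g\in G$. In particular, $G$ preserves $M$.

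\begin{defn}
A plane is \textbf{admissible} if it lies in $M$. A primitive vector $a$ is \textbf{admissible} if $a\in M$ and $\la a,a\ra$ is either zero or prime to $5$. A primitive isotropic vector that is not in $M$ is \textbf{remote}.
\end{defn}

\begin{lemma}\label{arith}
Let $x\in\bb$.
\begin{enumerate}[(a)]
\item Admissible planes are nondegenerate.
\item An isotropic vector of $K^3$ orthogonal to an admissible vector is proportional to it. Hence two distinct admissible vectors span a nondegenerate subspace.
\item If $a,b,c\in M$ are independent, then $\|a\wedge b\wedge c\|_x\geq\ell$.
\item If $W'\subset W\cap M$ has the same rank as $W$ and $\|W'\|_x<\ell\|W\|_x$, then $W\subset M$.
\item If $\Pi\neq\Pi'$ are admissible planes and $a$ generates $\Pi\cap\Pi'$, then
$$\ell\,\|a\|_x\leq\|\Pi\|_x\|\Pi'\|_x.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Modulo $\ell$, an admissible plane is the plane $x_3=0$, which is nondegenerate.

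(b) This is clear if the admissible vector $a$ is isotropic. Otherwise, $a^\perp$ has determinant $-5/\la a,a\ra$ modulo norms from $K$. A nondegenerate hermitian space of dimension two is isotropic only if minus its determinant is a norm. Norms have even $5$-adic valuation, so $a^\perp$ is anisotropic. For the last assertion, apply the first one to a vector in the radical.

(c) The determinant is a nonzero multiple of $\ell$.

(d) The determinant of the inclusion $W'\subset W$ has absolute value less than $\ell$, so it is prime to $\ell$. Hence $W=W'+\ell W\subset M$.

(e) Choose bases $a,b$ of $\Pi$ and $a,b'$ of $\Pi'$. Projecting orthogonally to $a$ for $\|\cdot\|_x$ gives
$$\|a\|_x\|a\wedge b\wedge b'\|_x\leq\|a\wedge b\|_x\|a\wedge b'\|_x.$$
Now apply (c).
\end{proof}

Fix a number $R\geq1$, to be specified at the end of the section. For $0<\eta<1$, let $\bb_\eta$ be the set of $x\in\bb$ such that $\|a\|_x\geq\eta$ for all nonzero $a\in L$. For $g\in G$, put $W_g=L\cap(g-1)K^3$.

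\begin{lemma}\label{thick}
There is a number $t(\eta)\geq1$, depending only on $\eta$ and $R$, such that the following holds for all sufficiently large $\ell$. Let $x\in\bb_\eta$ and $g\in G\setminus\{1\}$, with $d(x,gx)\leq R$. Then $W_g$ is an admissible plane or is generated by an admissible vector, and $\|W_g\|_x\leq t(\eta)$.
\end{lemma}
\begin{proof}
The covolume of $L$ does not depend on $x$. By Minkowski's theorems, there is $c=c(\eta)\geq1$ such that $L$ contains three $K$-independent vectors $b_i$ of norm at most $c$, and every nonzero submodule has norm at least $1/c$. The vectors $(g-1)b_i$ lie in $M$, span $KW_g$, and have norm at most $c_1=(1+e^R)c$. Take $t(\eta)=c_1^2$ and $\ell>c_1^3$. By Lemma \ref{arith}(c), the rank of $W_g$ is one or two. Thus $\|W_g\|_x\leq c_1^2$, and $W_g\subset M$ by Lemma \ref{arith}(d).

It remains to treat the case $W_g=\sO a$ with $\la a,a\ra\neq0$. Then $g$ fixes $a^\perp$ pointwise, so
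$$(g-1)b=(\lambda-1)\frac{\la b,a\ra}{\la a,a\ra}\,a$$
for a unit $\lambda\neq1$. Note that $\lambda-1$ is prime to $5$. Suppose that $5$ divides $\la a,a\ra$. Integrality forces $5$ to divide $\la b,a\ra$ for all $b\in L$. So $5$ divides $a_1$ and $a_2$, it does not divide $a_3$, and $\la a,a\ra\equiv5|a_3|^2\bmod25$. The third coordinate of $(g-1)e$ is then prime to $5$, contradicting (\ref{cong}).
\end{proof}

Define the following constants, which depend only on $R$:
$$\eta=e^{-R},\qquad t=t(\eta),\qquad s=e^{2R}t^2,\qquad \varepsilon=e^{-3R}/s.$$
To an admissible vector $a$, an admissible plane $\Pi$, and a remote vector $w$, attach the closed convex sets
$$C_a=\{x\mid\|a\|_x\leq t\},\qquad C_\Pi=\{x\mid\|\Pi\|_x\leq s\},\qquad C_w=\{x\mid\|w\|_x\leq\varepsilon\}.$$
Let $\sG$ be the graph whose vertices are those $a$, $\Pi$, $w$ for which this set is nonempty. An admissible vector $a$ is joined to $\Pi$ if $a\in\Pi$, and there are no other edges. Every primitive isotropic vector is a vertex. A \emph{piece} is the union of the sets $C_\alpha$, as $\alpha$ runs over a connected component of $\sG$. The group $G$ acts on $\sG$ and permutes the pieces.

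\begin{prop}\label{pieces}
There is an absolute constant $k$ such that, for every $R\geq1$ and all sufficiently large $\ell$, the following hold.
\begin{enumerate}[(a)]
\item If $g\in G\setminus\{1\}$ and $d(x,gx)\leq R$, then $x$ lies in a piece.
\item The pieces of distinct components of $\sG$ are at distance at least $2R$.
\item Every component of $\sG$ is a tree, and every piece is $k$-quasiconvex.
\end{enumerate}
\end{prop}
\begin{proof}
(a) If $x\in\bb_\eta$, apply Lemma \ref{thick}. Otherwise there is a primitive vector $w$ with $\|w\|_x<\eta$, and $w$ is isotropic. If $w\in M$, or if $\|w\|_x\leq\varepsilon$, then $x\in C_w$. We show that the remaining case is impossible.

So let $w$ be remote, with $\varepsilon<\|w\|_x<\eta$. Any vector of $L$ of norm less than $1$ is isotropic and orthogonal to $w$, hence proportional to $w$. It follows that $x\in\bb_\varepsilon$. Also $\|gw\|_x\leq e^R\|w\|_x<1$, so $gw=\lambda w$ for a unit $\lambda$. Since $(\lambda-1)w\in M$ and $w\notin M$, we get $\lambda=1$. Thus $W_g\subset w^\perp$.

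Apply Lemma \ref{thick} with $\varepsilon$ in place of $\eta$. If $W_g$ is a plane, then it equals $L\cap w^\perp$, which contains $w$. If $W_g$ has rank one, then it contains $w$ by Lemma \ref{arith}(b). In both cases $w\in M$, a contradiction.

(b) Let $\alpha\neq\beta$ be vertices, and let $x\in C_\alpha$ be at distance less than $2R$ from $C_\beta$. We take $\ell>e^{2R}s^2$ and show that $\alpha$ and $\beta$ lie in the same component.

Suppose that both are admissible vectors, and let $\Pi$ be the plane containing them. It is nondegenerate, so $1\leq\|\Pi\|_x\leq\|\alpha\wedge\beta\|_x\leq s$. By Lemma \ref{arith}(d), $\Pi$ is admissible. It is a vertex adjacent to both.

Suppose that $\alpha$ is an admissible vector and $\beta$ is a plane. Then $\|\alpha\|_x\|\beta\|_x<\ell$, so $\alpha\in\beta$ by Lemma \ref{arith}(c).

Suppose that both are planes. By Lemma \ref{arith}(e), a generator of $\alpha\cap\beta$ has norm less than $1$ at $x$. It is therefore isotropic, and it is a vertex adjacent to both.

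Finally, suppose that $\alpha$ is remote. If $\beta$ is a vector, then $\la\alpha,\beta\ra\neq0$ by Lemma \ref{arith}(b), or because distinct isotropic lines are never orthogonal. If $\beta$ is a plane, then $\alpha\notin\beta$. In either case $1\leq\|\alpha\|_x\|\beta\|_x\leq\varepsilon e^{2R}s<1$, which is impossible.

(c) We proceed in three steps.

\emph{Step 1: adjacent sets meet.} Let $\Pi$ be a vertex that is a plane. Let $\iota$ be the unitary involution equal to $1$ on $\Pi$ and to $-1$ on $\Pi^\perp$, and let $\Phi_\Pi\subset\bb$ be its fixed set. For $x\in\Phi_\Pi$, the number $\|\Pi\|_x^2$ is the absolute value of the Gram determinant of $\Pi$, which is its minimum on $\bb$. So $\Phi_\Pi\subset C_\Pi$.

If a vertex $a$ is adjacent to $\Pi$, then $\iota$ preserves $C_a$. The midpoint of $[x,\iota x]$, for any $x\in C_a$, lies in $C_a\cap\Phi_\Pi$. In particular, $C_a$ meets $C_\Pi$.

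\emph{Step 2: projections.} Let $a\neq b$ be adjacent to $\Pi$, and let $\pr_a$ be the nearest point projection to $C_a$. Choose $y\in C_b\cap\Phi_\Pi$ and put $p(a,b)=\pr_a(y)$. This point is fixed by $\iota$, so it lies in $C_\Pi$. Moreover,
\begin{equation}\label{height}
\|a\|_{p(a,b)}\geq1/t.
\end{equation}
Indeed, if $y\notin C_a$, the left side equals $t$. If $y\in C_a$, use $\|a\|_y\|b\|_y\geq\|\Pi\|_y\geq1$.

We claim that $\pr_a(C_b)$ has diameter at most a constant $\kappa$ depending only on $t$. There is an absolute constant $c$ with the following property: if two points have projections to a closed convex set more than $c$ apart, then the geodesic joining them passes within $c$ of both projections. So it suffices to bound the diameter of
$$J=\{x\mid\|a\|_x\leq t,\ \|b\|_x\leq e^ct\}.$$
This set is compact. Indeed, a limit point at infinity would be an isotropic line orthogonal to $\Pi$, whereas $\Pi$ is nondegenerate. If $J$ is nonempty, the Gram matrix of $a,b$ lies in a finite set depending only on $t$. By Witt's theorem, this matrix determines $J$ up to isometry. The claim follows.

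\emph{Step 3: paths.} Let $a_0,\Pi_1,a_1,\dots,\Pi_n,a_n$ be a path in $\sG$ without backtracking. For $0<i<n$, put $p_i^\pm=p(a_i,a_{i\pm1})$, and let $m_i\in C_{a_i}$ be the midpoint of $[p_i^-,p_i^+]$. We have $p_i^-\in C_{\Pi_i}$ and $p_i^+\in C_{\Pi_{i+1}}$. Lemma \ref{arith}(e) at the point $p_i^-$, together with (\ref{height}), gives
$$d(p_i^-,p_i^+)\geq\Delta:=\log\big(\ell/(ts^2)\big).$$

For $y\in C_{a_{i\pm1}}$, the point $\pr_{a_i}(y)$ is within $\kappa$ of $p_i^\pm$. Also
$$d(m_i,y)\geq d(m_i,\pr_{a_i}y)+d(\pr_{a_i}y,y)-c'$$
for an absolute constant $c'$. In terms of Gromov products, this gives
$$d(m_i,y)\geq(p_i^\pm\,|\,y)_{m_i}\geq\Delta/2-\kappa-c'.$$
The right side tends to infinity with $\ell$, while $(p_i^-|p_i^+)_{m_i}=0$. By hyperbolicity, for large $\ell$ the products $(m_{i-1}|m_{i+1})_{m_i}$ are bounded by an absolute constant, and the distances $d(m_i,m_{i+1})$ are as large as we wish. Hence the broken geodesic through $m_1,\dots,m_{n-1}$ is a quasigeodesic with absolute constants.

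Running repeatedly around a cycle in $\sG$ would give arbitrarily long such quasigeodesics in a bounded set. So $\sG$ has no cycle.

Now take two points $x\in C_\alpha$ and $y\in C_\beta$ of a piece, and consider the path from $\alpha$ to $\beta$. A chain of a bounded number of convex sets, each meeting the next, has a union that is quasiconvex with an absolute constant. By Step 1, this settles the case of a path of bounded length. For a longer path, it shows that the segments $[x,m_1]$, $[m_i,m_{i+1}]$ and $[m_{n-1},y]$ stay within an absolute distance of the piece. By the stability of quasigeodesics, so does $[m_1,m_{n-1}]$, and hence so does $[x,y]$.
\end{proof}

We now recall the theorem on rotating families. Let a group $G$ act by isometries on a $\delta$-hyperbolic geodesic space. A \emph{rotating family} consists of a $G$-invariant set $\mathcal C$ of points and subgroups $G_c$ fixing $c$, for $c\in\mathcal C$, such that $G_{gc}=gG_cg^{-1}$. It is \emph{very rotating} if the following holds for all $c\in\mathcal C$ and $g\in G_c\setminus\{1\}$: whenever $d(x,c)$ and $d(y,c)$ lie in $[20\delta,40\delta]$ and $d(gx,y)\leq15\delta$, every geodesic from $x$ to $y$ contains $c$.

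\begin{theorem}[{\cite[Theorem 5.3]{DGO}}]\label{DGO}
Suppose that the family is very rotating and that distinct points of $\mathcal C$ are at distance at least $200\delta$. Then every element of the subgroup generated by the $G_c$ either lies in some $G_c$ or is loxodromic.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{group}]
Form the graph with vertex set $\bb$ in which two points are joined if their distance is at most one. Its metric differs from that of $\bb$ by at most one. For each piece $Q$, add a vertex $c_Q$ joined to every point of $Q$, and call the resulting graph $\widehat\bb$. Coning off $k$-quasiconvex subsets of a hyperbolic graph gives a hyperbolic graph, whose constant depends only on $k$ and on the original constant \cite[Proposition 2.6]{KR}. So there is an absolute constant $\delta\geq1$ such that geodesic triangles in $\widehat\bb$ are $\delta$-thin whenever Proposition \ref{pieces} holds. Since $\delta$ does not depend on $R$, we may now set $R=100\delta$ and then take $\ell$ large. The points $c_Q$ are at mutual distance at least $200\delta$.

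We first check the very rotating condition for every $g\neq1$ stabilizing a piece $Q$. Let $x,y$ be as in the definition, and suppose that a geodesic from $x$ to $y$ avoids $c_Q$. It has length at most $80\delta$ and stays within $80\delta$ of $c_Q$, so it uses no edge ending at a cone point. The same is true of a geodesic from $y$ to $gx$, which has length at most $15\delta$. Hence a vertex $x_0\in\bb$ nearest to $x$ satisfies
$$d(x_0,gx_0)\leq95\delta+1\leq R$$
in $\bb$. But the distance from $x_0$ to $c_Q$ is between $19\delta$ and $41\delta$, so $x_0$ lies in no piece. This contradicts Proposition \ref{pieces}(a).

Next we choose the rotation subgroups. Let $\sG_0$ be the component of $\sG$ containing $v$, let $Q_0$ be its piece, and let $P$ be its stabilizer. The group $P$ acts without inversions on the tree $\sG_0$, and the stabilizer of $v$ is $U$.

Suppose that $g\in U$ fixes an edge from $v$ to a plane $\Pi$. Then $g$ preserves $\Pi^\perp$. This is a nonisotropic line in $v^\perp$, so it is spanned by $e+\mu v$ for some $\mu\in K$. Since $g(e+\mu v)=e+(\mu+\zeta(g))v$, we get $\zeta(g)=0$, that is, $g\in\la T\ra$.

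Write $P$ as the fundamental group of the quotient graph of groups \cite{Se}. We have just seen that all edge groups at $v$ lie in $\la T\ra$. So there is a homomorphism
$$\varphi:P\to U/\la T\ra\cong\zz^2$$
that is the quotient map on $U$ and is trivial on the other vertex groups and on the stable letters. Put $G_{c_{Q_0}}=\ker\varphi$, and use its conjugates for the translates of $Q_0$. For every other piece $Q$, let $G_{c_Q}$ be the whole stabilizer of $Q$. This is a very rotating family. Let $N'$ be the normal subgroup that it generates.

We claim that $N\subset N'$. Clearly $T\in\ker\varphi$. A nontrivial element $g$ of finite order fixes a point of $\bb$. By Proposition \ref{pieces}(a) this point lies in a piece $Q$, and $g$ stabilizes $Q$. Since $\zz^2$ is torsion free, $g\in G_{c_Q}$. Finally, an isotropic line outside the orbit of $Kv$ is a vertex of $\sG$ outside the orbit of $v$, and its stabilizer lies in a rotation subgroup by construction.

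Now let $u\in U\cap N'$ be nontrivial. It fixes $c_{Q_0}$, so it is not loxodromic. By Theorem \ref{DGO}, $u\in G_{c_Q}$ for some piece $Q$. Suppose that $Q\neq Q_0$, and let $x$ be the point at distance $30\delta$ from $c_Q$ on a geodesic to $c_{Q_0}$. Since $u$ fixes both endpoints, $d(ux,x)\leq\delta$. This contradicts the very rotating condition with $y=x$. Hence $Q=Q_0$, and $u\in U\cap\ker\varphi=\la T\ra$.
\end{proof}

\section{Counterexamples}\label{counter}

It remains to pass from the single curve of Theorem \ref{cusp} to surfaces with large fundamental group. Let $C_0$ be a smooth curve of genus two, and put $B=C_0\times C_0$.

\begin{lemma}\label{embed}
Let $Z$ be an irreducible projective curve with planar singularities, and let $f:Z\to S$ be a morphism to a projective manifold. There is a smooth projective surface $X\supset Z$ with ample canonical bundle, and there are morphisms $X\to S$ and $X\to B$, such that the first extends $f$ and the second contracts $Z$ and no other curve.
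\end{lemma}
\begin{proof}
Choose an embedding $Z\subset\pp^n$ and a point $o\in B$. Embed $Z$ in $X_0=S\times\pp^n\times B$ by $f$, the inclusion, and the constant map $o$. Put $m=\dim S+n$, and fix a very ample line bundle $\sO(1)$ on $X_0$. We construct smooth connected subvarieties
$$X_0\supset X_1\supset\dots\supset X_m\supset Z,\qquad\dim X_j=m+2-j,$$
such that the fibers of $X_j\setminus Z\to B$ have dimension at most $m-j$.

Given $X_j$ with $j<m$, choose $d_0$ such that $\mathcal I_Z(d_0)$ is globally generated on $X_j$. Let $X_{j+1}$ be the zero locus of a general section of $\mathcal I_Z(d)$, with $d\geq d_0+2$. It is smooth away from $Z$ by Bertini's theorem. Along the smooth locus of $Z$, the conormal bundle has rank at least two, so the differential of a general section does not vanish there. At each singular point of $Z$, the embedding dimension is $2<\dim X_j$, so again a general section has nonzero differential. Thus $X_{j+1}$ is smooth. It is connected because it is ample.

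Let $W$ be an irreducible component, of dimension $m-j$, of a fiber of $X_j\setminus Z\to B$. Take a section of $\mathcal I_Z(d_0)$ that is nonzero on $W$, and multiply it by sections of $\sO(d-d_0)$. This shows that vanishing on $W$ imposes at least three conditions on sections of $\mathcal I_Z(d)$. The pairs consisting of a point of $B$ and a section that vanishes on such a component over that point form a constructible set. Since $\dim B=2$, its projection to the space of sections is not dense. This proves the bound on the fibers of $X_{j+1}\setminus Z\to B$.

Take $X=X_m$. If the degrees $d$ are large, the canonical bundle of $X$ is ample by adjunction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z_0\subset S$ be as in Theorem \ref{cusp}, and let $\nu:E\to S$ be the normalization of $Z_0$. The differential of $\nu$ vanishes at the point $x_0\in E$ over the cusp.

Choose a smooth curve $C$ of genus $g$ and a finite map $C\to E$ with at least $r$ points over $x_0$. For $g=1$, take an isogeny of large degree. For $g\geq2$, take a double cover of such an isogenous curve, branched at $2g-2$ general points. Select $r$ points over $x_0$. Let $Z$ be the projective curve with the same underlying space as $C$, whose regular functions are those with vanishing differential at the selected points. Its singularities are exactly $r$ ordinary cusps. The map $C\to E\to S$ has vanishing differential at the selected points, so it descends to a morphism $f:Z\to S$.

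Let $X\supset Z$ be given by Lemma \ref{embed}. The image of $\pi_1(C)$ has finite index in $\pi_1(E)$, and $\pi_1(E)$ injects into $\pi_1(S)$. Since $X\to S$ extends $f$, the image of $\pi_1(C)$ in $\pi_1(X)$ is infinite. Every other irreducible curve in $X$ maps onto one of the two factors $C_0$ of $B$, so its normalization also has infinite image in $\pi_1(X)$. Hence $X$ has large fundamental group. The formula for $\gdeg(Z)$ is Lemma \ref{curve}.

Finally, let $g\geq2$. A holomorphic map $\cc\to X$ has constant projection to $B$. So it is constant, or it has image in $Z$ and lifts to $C$, in which case it is constant as well. By Brody's theorem, $X$ is Kobayashi hyperbolic.
\end{proof}

\end{document}
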